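\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem-m}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cS}{\mathcal{S}}

\title{An elementary proof of the Huber type theorem of Ma and Qing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Ma and Qing that a complete manifold conformally immersed in the round sphere, with a suitably integrable negative part of the Ricci curvature, is the sphere with finitely many points removed. The proof rests on Bishop's comparison theorem and the inequalities of Morrey and Trudinger, and uses neither nonlinear potential theory nor Green functions. It also covers dimensions $3$ and $4$, and needs no bound on the gradient of the scalar curvature.
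\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The aim of this paper is a simple proof of a higher dimensional version of Huber's theorem. Continuing the work of Cohn-Vossen, Huber \cite{Hu57} proved that a complete open surface with $K^-\in L^1$ is conformal to a finitely punctured closed surface.

Several analogues are known for complete conformal metrics on domains in closed manifolds of higher dimension. Chang, Qing and Yang \cite{CQY00} used the $Q$-curvature in dimension $4$. Carron and Herzlich \cite{CH02}, Carron \cite{Car20}, and Chen and Li \cite{CL22} used two-sided integral bounds on the Ricci curvature. Ma and Qing \cite{MQ22} worked with the negative part $Ric^-_g$ of the smallest Ricci curvature, and they did not assume in advance that the manifold is a domain. Throughout the paper, manifolds are connected and have no boundary.

\begin{theorem*}[Ma-Qing {\cite[Main Theorem]{MQ22}}]
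Let $(M^n,g)$, $n\ge5$, be complete and noncompact, and let $\Phi:M\to\Sn$ be a conformal immersion. If $Ric_g\ge0$ outside a compact set, or if $Ric^-_g\in L^1\cap L^\infty$ and $R_g,\,|\nabla^gR_g|\in L^\infty$, then $\Phi$ is an embedding which omits only finitely many points.
\end{theorem*}

Their proof has two parts. Finiteness comes from an $n$-Laplace equation for the conformal factor. It requires solutions with measure data, and the asymptotics of $n$-superharmonic functions outside $n$-thin sets, which were obtained from Wolff potentials in \cite{MQ21} (see \cite{Ma26} for a recent refinement). A Moser iteration and the Cheng-Yau gradient estimate are needed to set this up. Injectivity comes from the Green function and Bochner technique of Schoen and Yau \cite{SY88}, and this is where $n\ge5$ is used.

We keep the two parts and give each a direct proof. The first is the following.

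\begin{theorem}\label{Thm:domain}
For $n\ge3$, let $g$ be a complete conformal metric on a domain $\Omega\subset\Sn$, with $Ric^-_g\in L^1(\Omega,g)\cap L^\infty(\Omega,g)$. Assume that either $Ric^-_g$ has compact support or $R_g$ is bounded from above. Then $\Sn\setminus\Omega$ is finite.
\end{theorem}

From \cite{MQ22} we take the $n$-Laplace equation, the use of a gradient bound to control its right hand side, and the plan of showing that every omitted point carries a definite mass. We prove the last fact without studying the asymptotics of the conformal factor. One integration by parts and Trudinger's inequality show that, in a region of small mass, the conformal factor is too integrable for the metric to be complete at any omitted point. That small mass gives exponential integrability is the idea of Brezis and Merle \cite{BM91}, carried over to the $n$-Laplacian in \cite{AP97}. The gradient bound comes from convexity along a line segment; for related uses of lower bounds on the Schouten tensor, see \cite{GV06,LW23}.

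The second part needs only volume growth.

\begin{theorem}\label{Thm:injective}
For $n\ge3$, let $(M^n,g)$ be complete, and assume that $Vol(B(o,L))\le CL^n$ for some $o\in M$ and all $L>0$. Then every conformal immersion $\Phi:M\to\Sn$ is injective.
\end{theorem}

This statement is not new. Such a manifold is $n$-parabolic, so Theorem \ref{Thm:injective} is contained in \cite[Theorem 1.3]{MQ22} and in the global homeomorphism theorem of Zorich and Gromov (\cite{Zo67,Zo00}, \cite[6.30]{Gr99}). We use neither result. Our proof rotates a null-homotopy at random and lifts it by means of Morrey's inequality. Discarding an exceptional family of surfaces in this way is in the spirit of Fuglede \cite{Fu57} and of Zorich's modulus method.

The two parts are joined by the observation that $Ric^-_g\in L^1\cap L^\infty$ forces at most Euclidean volume growth. This is an easy case of the method of Gallot \cite{Gal88}, Petersen and Wei \cite{PW97}, and Carron \cite{Car20}, and we prove it in Lemma \ref{Lem:volume}. We arrive at the following result, which contains the theorem of Ma and Qing.

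\begin{theorem-m}
For $n\ge3$, let $(M^n,g)$ be a complete noncompact manifold with a conformal immersion
$$
\Phi:(M^n,g)\to(\Sn,g_{\mathbb S}).
$$
Assume that one of the following holds:
\begin{enumerate}
\item $Ric_g\ge0$ outside a compact subset;
\item $Ric^-_g\in L^1(M,g)\cap L^\infty(M,g)$ and $R_g$ is bounded from above.
\end{enumerate}
Then $\Phi$ is an embedding, and $\partial\Phi(M)=\Sn\setminus\Phi(M)$ is a finite set.
\end{theorem-m}

The paper is organized as follows. Section \ref{Sec:preli} contains the textbook facts that we use, and the volume estimate. Theorem \ref{Thm:domain} is proved in four steps in Section \ref{Sec:domain}. Theorem \ref{Thm:injective} and the Main Theorem are proved in Section \ref{Sec:injectivity}.

\section{Preliminaries and background}\label{Sec:preli}

In this section we recall two curvature formulas and two Sobolev inequalities, and then estimate volume growth. Unless marked with $g$, gradients, norms and measures are Euclidean. A \emph{box} is a product of bounded intervals.

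\subsection{Curvature of conformally flat metrics}

Let $g=e^{2v}|dx|^2$ on an open subset of $\R^n$, $n\ge3$. Then
$$
Ric_g=-(n-2)(\nabla^2v-dv\otimes dv)-(\Delta v+(n-2)|\nabla v|^2)|dx|^2 .
$$
The vector field $X=|\nabla v|^{n-2}\nabla v$ is $C^1$, and its divergence $\Delta_nv$ vanishes where $\nabla v=0$. Elsewhere, with $\xi=\nabla v/|\nabla v|$,
$$
\Delta_nv=|\nabla v|^{n-2}\big(\Delta v+(n-2)\nabla^2v(\xi,\xi)\big)=-|\nabla v|^{n-2}Ric_g(\xi,\xi).
$$
This is the $n$-Laplace equation of \cite{MQ21,MQ22}. Put $\rho=e^{-v}$. Since $Ric_g(\xi,\xi)\ge-Ric^-_g\,e^{2v}$, we get
\begin{equation}\label{Equ:n-laplace}
\operatorname{div}X\le Ric^-_g\,|\nabla\rho|^{n-2}e^{nv}.
\end{equation}
In terms of $\rho$, the Schouten tensor is
\begin{equation}\label{Equ:schouten}
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big)=\frac{\nabla^2\rho}{\rho}-\frac{|\nabla\rho|^2}{2\rho^2}|dx|^2 .
\end{equation}

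\subsection{The inequalities of Morrey and Trudinger}

Both can be found in \cite[Chapter 7]{GT01}. If $P$ is a $d$-dimensional box and $p>d$, then
\begin{equation}\label{Equ:morrey}
\sup_Pw-\inf_Pw\le C(P,p)\|\nabla w\|_{L^p(P)}\quad\text{for every Lipschitz function $w$ on $P$}.
\end{equation}
There are constants $c_1,c_2>0$, depending only on $n$, such that for every bounded domain $D\subset\R^n$ and every nonzero $\phi\in W^{1,n}_0(D)$,
\begin{equation}\label{Equ:trudinger}
\int_D\exp\Big[\Big(\frac{|\phi|}{c_1\|\nabla\phi\|_{L^n}}\Big)^{\frac n{n-1}}\Big]dx\le c_2|D|.
\end{equation}

\subsection{Volume growth}

\begin{lemma}\label{Lem:volume}
For $n\ge3$, let $(M^n,g)$ be complete with $Ric^-_g\in L^1\cap L^\infty$, and let $o\in M$. Then there is a constant $C$ such that
\begin{equation}\label{Equ:volume}
Vol(B(o,L))\le CL^n\quad\text{for all $L>0$}.
\end{equation}
\end{lemma}

\begin{proof}
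In polar coordinates at $o$ write $dvol_g=a(t,\theta)^{n-1}dt\,d\theta$ for $0<t<c(\theta)$, where $c(\theta)$ is the distance to the cut locus. Choose $\kappa>0$ with $Ric^-_g\le(n-1)\kappa^2$. The Riccati inequality and Bishop's comparison theorem \cite[Chapter III]{Ch06} say that
$$
(n-1)a''\le Ric^-_g\,a,\qquad a'\le\kappa\coth(\kappa t)\,a,\qquad a\le\kappa^{-1}\sinh(\kappa t).
$$
Let $b=\max\{a',0\}$. For $1\le t<c(\theta)$ we have $b\le Ca$, and hence
$$
(b^{n-1})'=(n-1)b^{n-2}a''\le C\,Ric^-_g\,a^{n-1}.
$$
Moreover $b(1)\le C$, and $a\le Ct$ for $t\le1$. Integrating twice, we obtain
$$
a(t,\theta)^{n-1}\le Ct^{n-1}\Big(1+\int_0^{c(\theta)}Ric^-_g\,a^{n-1}ds\Big)\quad\text{for }0<t<c(\theta).
$$
The integral over $\theta$ of the last factor is $|\mathbb S^{n-1}|+\|Ric^-_g\|_{L^1}$, and \eqref{Equ:volume} follows.
\end{proof}

On a complete manifold with a base point $o$, we will always write
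$$
r=d_g(o,\cdot),\qquad f=\log\log(r+3),\qquad\lambda=\frac1{(r+3)\log(r+3)}\le1 .
$$
The sublevel sets of $f$ are compact. If $G$ is a smooth map from a box into $M$, then $|\nabla(f\circ G)|\le(\lambda\circ G)|dG|_g$ almost everywhere. When \eqref{Equ:volume} holds, summation over dyadic annuli gives
\begin{equation}\label{Equ:lambda}
\int_M\lambda^n\,dvol_g\le C+C\sum_{j\ge1}j^{-n}<\infty .
\end{equation}

\section{Finite point compactification of domains in $\Sn$}\label{Sec:domain}

In this section we prove Theorem \ref{Thm:domain}. After stereographic projection from a point of $\Omega$, the complement of $\Omega$ becomes a compact set $\cS\subset\R^n$, and $g=e^{2v}|dx|^2$ on $\R^n\setminus\cS$. Fix an open cube $Q\supset\cS$. By Lemma \ref{Lem:volume}, both \eqref{Equ:volume} and \eqref{Equ:lambda} hold. Integrals of functions which are undefined on $\cS$ are taken over the complement of $\cS$.

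\subsection{Two consequences of completeness}

\begin{lemma}\label{Lem:gradient}
If $A_g\ge-\frac12\Lambda^2g$ for a constant $\Lambda>0$, then $\rho=e^{-v}$ satisfies
$$
|\nabla\rho|\le\max\Big\{\Lambda,\ \max_{\partial Q}|\nabla\rho|\Big\}\quad\text{in }Q\setminus\cS .
$$
\end{lemma}

\begin{proof}
Suppose that $|\nabla\rho(x)|>\Lambda$, and let $\xi=\nabla\rho(x)/|\nabla\rho(x)|$. Consider $y(s)=\rho(x+s\xi)$ on $[0,s_0)$, where $s_0$ is the first time at which $x+s\xi\in\cS\cup\partial Q$. By \eqref{Equ:schouten},
$$
2yy''\ge(y')^2-\Lambda^2 .
$$
Since $y'(0)>\Lambda$, both $y'$ and $y$ increase on $[0,s_0)$. The segment therefore has $g$-length at most $s_0/y(0)$, and by completeness it cannot end on $\cS$. So it ends on $\partial Q$, and $|\nabla\rho(x)|=y'(0)\le y'(s_0)\le\max_{\partial Q}|\nabla\rho|$.
\end{proof}

\begin{lemma}\label{Lem:miss}
Let $P\subset\overline Q$ be a closed $d$-dimensional box which is not contained in $\cS$. If $\lambda e^v\in L^p(P\setminus\cS)$ for some $p>d$, then $P\cap\cS=\emptyset$.
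\end{lemma}

\begin{proof}
Extend $f_j=\min\{f,j\}$ by the value $j$ on $\cS$. Since $\{f\le j\}$ is compact in $\Omega$, the function $f_j$ is constant near $\cS$ and Lipschitz on $P$. Its gradient along $P$ is at most $\lambda e^v$ on $P\setminus\cS$, and is zero on $\cS$. By \eqref{Equ:morrey}, for a fixed $x\in P\setminus\cS$ we have $\sup_Pf_j\le f(x)+C$, with $C$ independent of $j$. Taking $j$ large, we see that $P$ does not meet $\cS$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:domain}}

The proof is divided into four steps.

\medskip\noindent
{\bf Step 1.} We first bound $\operatorname{div}X$ from above by an integrable function. If $Ric^-_g$ has compact support in $\Omega$, then $|\nabla\rho|$ is bounded on the part of that support which lies in $\overline Q$. If $R_g$ is bounded from above, then $A_g$ is bounded from below, and Lemma \ref{Lem:gradient} applies. In both cases \eqref{Equ:n-laplace} gives a constant $C_0$ such that
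\begin{equation}\label{Equ:h}
\operatorname{div}X\le h:=C_0\,Ric^-_g\,e^{nv}\quad\text{in }Q\setminus\cS,\qquad\int_Qh\,dx\le C_0\|Ric^-_g\|_{L^1(\Omega,g)}<\infty .
\end{equation}

Call an open box $D\subset Q$ \emph{admissible} if $\partial D\cap\cS=\emptyset$. With $\nu$ the outward unit normal, define its mass by
$$
\mu(D)=\int_Dh\,dx-\int_{\partial D}X\cdot\nu .
$$
This is a finite number. It is additive when $D$ is cut along hyperplanes $\{x_i=c\}$ which miss $\cS$, because the fluxes through the new faces cancel.

\medskip\noindent
{\bf Step 2.} Next we show that there are many such hyperplanes:
\begin{equation}\label{Equ:hyperplane}
\text{for each $i$ and almost every $c$, the hyperplane $\{x_i=c\}$ misses $\cS$.}
\end{equation}
Indeed, \eqref{Equ:lambda} gives $\lambda e^v\in L^n(Q\setminus\cS)$. By Fubini's theorem, $\lambda e^v\in L^n(P\setminus\cS)$ for almost every section $P=\overline Q\cap\{x_i=c\}$. A nonempty section meets $\partial Q$, so it is not contained in $\cS$. Now apply Lemma \ref{Lem:miss} with $d=n-1$ and $p=n$.

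In particular, $\cS$ has measure zero, and almost every line parallel to a coordinate axis misses $\cS$.

\medskip\noindent
{\bf Step 3.} In this step we bound a weighted energy of $v$ by the mass.

\begin{lemma}\label{Lem:energy}
For every admissible box $D$,
$$
\limsup_{\varepsilon\to0^+}\ \varepsilon\int_De^{-\varepsilon v}|\nabla v|^n\,dx\le2\mu(D).
$$
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Let $\eta=\min\{1,(2-r/L)^+\}$, where $L$ is so large that $\eta=1$ on $\partial D$. The vector field $\eta^ne^{-\varepsilon v}X$ vanishes near $\cS$ and is Lipschitz on $\overline D$. The divergence theorem and \eqref{Equ:h} give
$$
\varepsilon\int_D\eta^ne^{-\varepsilon v}|\nabla v|^n\le\int_De^{-\varepsilon v}h-\int_{\partial D}e^{-\varepsilon v}X\cdot\nu+n\int_De^{-\varepsilon v}(\eta|\nabla v|)^{n-1}|\nabla\eta| .
$$
By Young's inequality, the last term is at most half of the left hand side plus $C(\varepsilon)\int_De^{-\varepsilon v}|\nabla\eta|^n$. Now $|\nabla\eta|\le e^v/L$, and $\nabla\eta=0$ almost everywhere on $\{r\ge2L\}$. So H\"older's inequality and \eqref{Equ:volume} yield
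$$
\int_De^{-\varepsilon v}|\nabla\eta|^n\le L^{-n}\int_{D\cap\{r<2L\}}e^{(n-\varepsilon)v}\le L^{-n}\,Vol(B(o,2L))^{1-\frac\varepsilon n}|D|^{\frac\varepsilon n}\le CL^{-\varepsilon}.
$$
Letting $L\to\infty$, we obtain
$$
\frac\varepsilon2\int_De^{-\varepsilon v}|\nabla v|^n\le\int_De^{-\varepsilon v}h-\int_{\partial D}e^{-\varepsilon v}X\cdot\nu .
$$
We have $e^{-\varepsilon v}h\le h$ where $v\ge0$, and $e^{-\varepsilon v}h\le C_0\|Ric^-_g\|_{L^\infty}$ where $v<0$. By dominated convergence, the right hand side tends to $\mu(D)$ as $\varepsilon\to0$.
\end{proof}

\noindent
{\bf Step 4.} It remains to show that a box which meets $\cS$ has a definite mass.

\begin{lemma}\label{Lem:mass}
There is $\delta=\delta(n)>0$ such that $\mu(D)\ge\delta$ for every admissible box $D$ which meets $\cS$.
\end{lemma}

\begin{proof}
With $c_1$ as in \eqref{Equ:trudinger}, define $\delta$ by $6\delta(2c_1)^n=(n+2)^{1-n}$. Suppose that $\mu(D)<\delta$. For large $t$, consider
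$$
\phi=\big(\min\{v,t\}-t/2\big)^+\quad\text{on }D\setminus\cS .
$$
Lemma \ref{Lem:energy} with $\varepsilon=1/t$ gives
$$
\int_D|\nabla\phi|^n\le\int_{D\cap\{v<t\}}|\nabla v|^n\le e\int_De^{-v/t}|\nabla v|^n\le6\delta t .
$$
The function $\phi$ is bounded and vanishes near $\partial D$. By Step 2, it is absolutely continuous on almost every line parallel to an axis. Hence $\phi\in W^{1,n}_0(D)$. Since $\phi=t/2$ where $v\ge t$, inequality \eqref{Equ:trudinger} shows that
$$
|D\cap\{v\ge t\}|\le c_2|D|\exp\Big[-\Big(\frac{(t/2)^n}{c_1^n\,6\delta t}\Big)^{\frac1{n-1}}\Big]=c_2|D|\,e^{-(n+2)t}
$$
for all large $t$ (if $\phi=0$ this is trivial). Therefore $e^v\in L^{n+1}(D\setminus\cS)$. As $\lambda\le1$, Lemma \ref{Lem:miss} with $P=\overline D$, $d=n$ and $p=n+1$ shows that $D$ does not meet $\cS$.
\end{proof}

Suppose now that $\cS$ is infinite. Then some coordinate $x_i$ takes infinitely many values on $\cS$. Given any $N$, we can use \eqref{Equ:hyperplane} to cut $Q$ into $N$ admissible slabs $D_1,\dots,D_N$, each of which meets $\cS$. By Lemma \ref{Lem:mass},
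$$
\mu(Q)=\mu(D_1)+\dots+\mu(D_N)\ge N\delta .
$$
This is impossible for large $N$, and Theorem \ref{Thm:domain} is proved. \qed

\section{Injectivity of conformal immersions}\label{Sec:injectivity}

In this section we prove Theorem \ref{Thm:injective} and deduce the Main Theorem. A \emph{lift} of a map $\beta$ into $\Sn$ is a continuous map $\tilde\beta$ into $M$ with $\Phi\circ\tilde\beta=\beta$. Since $\Phi$ is a local diffeomorphism, two lifts on a connected space which agree at one point coincide. We also need the following fact.

\begin{itemize}
\item[$(*)$] Let $Z$ be compact and let $\alpha:Z\to M$ be continuous. Then every continuous map $\beta:Z\to\Sn$ which is uniformly close to $\Phi\circ\alpha$ has a lift uniformly close to $\alpha$.
\end{itemize}

To see this, choose $\sigma>0$ so that $\Phi$ maps the $\Phi^*g_{\mathbb S}$-ball of radius $\sigma$ about each point of $\alpha(Z)$ isometrically onto a round ball of radius $\sigma$. Then lift $\beta(z)$ to the ball about $\alpha(z)$.

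\subsection{Injectivity from volume growth}

\begin{proof}[Proof of Theorem \ref{Thm:injective}]
Write $g=e^{2u}\Phi^*g_{\mathbb S}$, and define a lower semicontinuous function $m:\Sn\to[0,\infty]$ by
$$
m(y)=\sum_{x\in\Phi^{-1}(y)}\lambda(x)^ne^{nu(x)} .
$$
By the change of variables formula and \eqref{Equ:lambda}, $\int_{\Sn}m=\int_M\lambda^n\,dvol_g<\infty$.

Suppose that $\gamma:[0,1]\to M$ is a smooth path with $\gamma(0)\ne\gamma(1)$ and $\Phi(\gamma(0))=\Phi(\gamma(1))$. The smooth loop $\Phi\circ\gamma$ omits a point, so it lies in a stereographic chart with origin $\Phi(\gamma(0))$. In this chart put $H(t,s)=(1-s)\Phi(\gamma(t))$. Then $H$ is a smooth map from the square $I^2=[0,1]^2$ to $\Sn$. It equals $\Phi\circ\gamma$ on the side $\{s=0\}$, and it is constant on the union of the other three sides.

Averaging over rotations with respect to the Haar probability measure, we find
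$$
\int_{SO(n+1)}\int_{I^2}m(TH(z))\,dz\,dT=\frac1{|\Sn|}\int_{\Sn}m<\infty .
$$
So there are rotations $T$, arbitrarily close to the identity, for which $F=T\circ H$ satisfies $m\circ F\in L^1(I^2)$. By $(*)$, we can choose $T$ so that, in addition, the loop $F(\cdot,0)$ has a lift $\tilde\gamma$ with $\tilde\gamma(0)\ne\tilde\gamma(1)$.

Let $J$ be the set of $\tau\in[0,1]$ for which the map $z\mapsto F(\tau z)$ has a lift $G_\tau:I^2\to M$ with $G_\tau(0,0)=\tilde\gamma(0)$. Clearly $0\in J$, and $J$ is open in $[0,1]$ by $(*)$. We claim that $J$ is closed. For $\tau\in J$, the map $G_\tau$ is smooth and
\begin{equation}\label{Equ:lift}
|dG_\tau|_g\le C\tau\,e^{u\circ G_\tau},
\end{equation}
where $C$ depends only on $H$. Since $G_\tau(z)$ lies in $\Phi^{-1}(F(\tau z))$, it follows that
$$
\int_{I^2}|\nabla(f\circ G_\tau)|^n\,dz\le C\tau^n\int_{I^2}m(F(\tau z))\,dz\le C\int_{I^2}m\circ F\,dz .
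$$
Because $n>2$, Morrey's inequality \eqref{Equ:morrey} bounds $f\circ G_\tau$ independently of $\tau$. Thus all the maps $G_\tau$ take values in one compact subset of $M$, and by \eqref{Equ:lift} they are uniformly Lipschitz. The Arzel\`a-Ascoli theorem now shows that $J$ is closed.

Hence $J=[0,1]$, and $F$ has a lift $G_1$. By uniqueness of lifts, $G_1(\cdot,0)=\tilde\gamma$, and $G_1$ is constant on the union of the other three sides. Therefore $\tilde\gamma(1)=G_1(1,0)=G_1(0,0)=\tilde\gamma(0)$, which is a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

In case (1) the function $Ric^-_g$ is continuous with compact support. So $Ric^-_g\in L^1\cap L^\infty$ in both cases. By Lemma \ref{Lem:volume} and Theorem \ref{Thm:injective}, the local diffeomorphism $\Phi$ is injective, and hence is an embedding onto a domain $\Omega\subset\Sn$. Theorem \ref{Thm:domain}, applied to the metric $(\Phi^{-1})^*g$ on $\Omega$, shows that $\Sn\setminus\Omega$ is finite. In particular this set equals $\partial\Omega$. \qed

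\begin{remark}
The restriction $n\ge3$ is necessary, as the exponential map from the flat plane to $\mathbb S^2$ shows. The upper bound on $R_g$ in case (2) is used only in Step 1, to apply Lemma \ref{Lem:gradient}. We do not know whether it can be omitted.
\end{remark}

\begin{thebibliography}{CQY00}

\bibitem[AP97]{AP97} J. A. Aguilar Crespo and I. Peral Alonso, \emph{Blow-up behavior for solutions of $-\Delta_Nu=V(x)e^u$ in bounded domains in $\R^N$}, Nonlinear Anal. 29 (1997), 365--384.

\bibitem[BM91]{BM91} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem[Car20]{Car20} G. Carron, \emph{Euclidean volume growth for complete Riemannian manifolds}, arXiv:2003.04009.

\bibitem[CH02]{CH02} G. Carron and M. Herzlich, \emph{The Huber theorem for non-compact conformally flat manifolds}, Comment. Math. Helv. 77 (2002), 192--220.

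\bibitem[CQY00]{CQY00} S.-Y. A. Chang, J. Qing and P. Yang, \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. 142 (2000), 65--93.

\bibitem[Ch06]{Ch06} I. Chavel, \emph{Riemannian Geometry: A Modern Introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem[CL22]{CL22} B. Chen and Y. Li, \emph{Huber's theorem for manifolds with $L^{n/2}$ integrable Ricci curvatures}, Trans. Amer. Math. Soc. 375 (2022), 5907--5922.

\bibitem[Fu57]{Fu57} B. Fuglede, \emph{Extremal length and functional completion}, Acta Math. 98 (1957), 171--219.

\bibitem[Gal88]{Gal88} S. Gallot, \emph{Isoperimetric inequalities based on integral norms of Ricci curvature}, Ast\'erisque 157--158 (1988), 191--216.

\bibitem[GT01]{GT01} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[Gr99]{Gr99} M. Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.

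\bibitem[GV06]{GV06} M. Gursky and J. Viaclovsky, \emph{Convexity and singularities of curvature equations in conformal geometry}, arXiv:math/0504066.

\bibitem[Hu57]{Hu57} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem[LW23]{LW23} M. Lai and G. Wu, \emph{Rigidity of Schouten tensor under conformal deformation}, arXiv:2308.00948.

\bibitem[Ma26]{Ma26} S. Ma, \emph{Cohn-Vossen theory for locally conformally flat manifolds}, arXiv:2606.13979.

\bibitem[MQ21]{MQ21} S. Ma and J. Qing, \emph{On $n$-superharmonic functions and some geometric applications}, arXiv:1810.10561.

\bibitem[MQ22]{MQ22} S. Ma and J. Qing, \emph{On Huber's type theorems in general dimensions}, arXiv:2012.01621.

\bibitem[PW97]{PW97} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.

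\bibitem[SY88]{SY88} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988), 47--71.

\bibitem[Zo67]{Zo67} V. A. Zorich, \emph{The theorem of M. A. Lavrent'ev on quasiconformal space mappings}, Mat. Sb. 74 (1967), 417--433.

\bibitem[Zo00]{Zo00} V. A. Zorich, \emph{Quasiconformal immersions of Riemannian manifolds and a Picard type theorem}, Funct. Anal. Appl. 34 (2000), 188--196.

\end{thebibliography}

\end{document}
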